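# Characterization of a periodically driven system near the threshold of intermittent chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the phase-dependent statistics of a map with type-I intermittency whose control parameter oscillates with a long period $T$ and comes close to the threshold. For an open class of smooth maps we prove that the local measure is asymptotically a Cauchy law. Its departure from the frozen law is generated at the closest approach, with an explicit amplitude of Landau–Zener type, and is then damped by the chaotic bursts. This yields formulas for the local Lyapunov exponent, correlation and response. The local measure is adiabatic if and only if $T$ is much larger than the *square* of the longest Lyapunov time. Otherwise the square-root law for the local exponent and the adiabatic fluctuation/relaxation relation are wrong by factors of order one, during a time of order $T^{2/3}$.

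## I. Introduction

A chaotic system under periodic forcing is more predictable at some phases of the cycle than at others. Crisanti, Falcioni, Lacorata, Purini and Vulpiani [1] described this effect through averages taken at a fixed phase $t$. They argued that, for slow forcing, these reduce to averages of the system with frozen parameter. The proposal has two parts.

**A)** *Predictability.* Near the threshold $r_c$ of type-I intermittency [2,3], the local Lyapunov exponent follows the frozen one, $\lambda(r_t)\sim\sqrt{r_t-r_c}$.

**B)** *Relaxation.* The mean response of an observable equals its correlation with $\partial S/\partial x$, where $e^{-S}$ is the frozen density.

The evidence was numerical, and the expected condition of validity was $T\gg T_I$, with $T_I=1/\lambda$. Related work has gone in three directions.

i) Adiabatic theorems have been proved for slowly varying expanding maps [4], and for maps that keep a neutral fixed point at all times [5]. No bifurcation is approached there.

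ii) Response formulas are available for time-dependent systems [6,7]. They take the time-dependent measure as an input.

iii) Near a saddle-node, the frozen statistics [8] and their fine structure [9] have been studied. A single passage through the channel is described by Lavaurs' theory [10], recently extended to time-dependent perturbations [11]. The reduction of a forced, non-chaotic saddle-node to a linear second order equation is also known [12]. Cauchy laws are exactly preserved by Möbius dynamics [13] and by sequences of Blaschke products [14].

To our knowledge, none of these works determines the local measure of a chaotic system driven towards the threshold, where the effect of many bursts accumulates. We do so here. We find formulas that replace A) and B), and we show that $T\gg T_I$ is not sufficient for either. The ideas borrowed from iii) are the Möbius description of the laminar motion and the role of the laminar length modulo 1, the Lavaurs phase.

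Section II introduces the systems and states the results. Section III treats a toy model in which all coefficients are explicit. Section IV contains the proofs.

## II. The characterization of intermittent systems with periodic effects

We set $r_c=0$ and consider, on the circle $\mathbb R\cup\{\infty\}$,

$$x_{t+1}=f_t(x_t)=g(x_t)+r_t,\qquad r_t=r_m+A\,[1-\cos(2\pi t/T)].\tag{1}$$

Here $g$ is a $C^\infty$ orientation preserving local diffeomorphism of degree $d\ge2$, with $g(x)=x+x^2+(1+\kappa)x^3+O(x^4)$. In the variable $y=-1/x$ it becomes

$$G(y)=y+1-\kappa/y+O(y^{-2}).$$

The map $G$ has $d-1$ poles, near which $G\sim-p_j/(y-a_j)$ with $p_j>0$. We assume

$$\kappa>0,\qquad G'(y)>1\quad\text{for all real }y\ne a_j.\tag{2}$$

This condition is $C^3$-open among maps with the given saddle-node.

The amplitude $A>0$ is fixed and small, depending on $g$. The minimum $r_m\in[0,A]$ may depend on the integer $T$, and we take $|t|\le T/2$. The symbol $o(1)$ refers to any sequence along which $T\to\infty$ and $r_t\to0$. Constants $c,C$ do not depend on $T$, $r_m$ or $t$.

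For large $T$ the local average $\langle F\rangle_t=\lim_N N^{-1}\sum_{k<N}F(x_{t+kT})$ exists for almost every initial point and defines a measure $\mu_t$. The local Lyapunov exponent is $\gamma_t=\langle\ln\|f_t'\|\rangle_t$, in the metric $dx/(1+x^2)$. The exponent of [1] for a delay $\tau$ is the mean of $\gamma_t,\dots,\gamma_{t+\tau-1}$.

The width of the channel, the laminar length, and the change of that length from one laminar phase to the next are

$$\omega_t=\sqrt{\max(r_t,1/T)},\qquad L_t=\pi/\omega_t,\qquad \beta_t=-\pi^2\dot r_t/2\omega_t^4 .$$

The bursts enter through three coefficients. Let $\zeta(y)=y+\frac\kappa2\ln(1+y^2)$ and $\xi=\zeta\circ G-\zeta-1$, so that $\xi=O(y^{-2})$. Lemma 2 below constructs, from $G$ alone, densities $h=h_{\beta,\sigma}$ with $\beta\in\mathbb R$ and $\sigma\in\mathbb R/\mathbb Z$. Put

$$K=\frac1\pi\int h\ln G'\,dy,\qquad P=\sum_jp_jh(a_j),\qquad Q=\frac1\pi\,\mathrm{p.v.}\!\int h\,\xi\,dy.\tag{3}$$

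These are bounded continuous functions of $(\beta,\sigma)$, with $K,P\ge c>0$. We write $K_t,P_t,Q_t$ for their values at $(\beta_t,L_t)$.

The laminar motion is close to the Möbius map $M_t(x)=x/(1-x)+r_t$. Let $z_t^\pm$ be the orbits of $M_t$ in the upper half-plane that follow its fixed point as $t\to\pm T/2$; they are defined precisely in section IV B. Set

$$O_t^\pm(x)=\frac{x-z_t^\pm}{x-\bar z_t^\pm},\qquad \theta_t^\pm=\arg(1-\bar z_t^\pm).$$

We use the sign $+$ for positive times and $-$ for negative times, and usually omit it. For $t\le t'$ on the same side of $0$, define

$$\mathcal E(t,t')=\exp\Big\{2\sum_{j=t}^{t'-1}\big[i\theta_j+r_j(iQ_j-P_j)\big]\Big\}.\tag{4}$$

For $t<0$ put $z_t=z_t^-$ and $w_t=0$. For $t\ge0$ define $z_t$ and $w_t$ by

$$O_t^+(z_t)=w_t=w_0\,\mathcal E(0,t),\qquad w_0=O_0^+(z_0^-).$$

The Cauchy law with parameter $z$ has density $\pi^{-1}\operatorname{Im}z/|x-z|^2$.

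**Theorem 1.** *Under $\mu_t$, the law of $X=x/\omega_t$ approaches weakly the Cauchy law with parameter $z_t/\omega_t$. Moreover*

$$|w_0|=\frac1{\sqrt{1+e^{\pi\delta}}}+o(1),\qquad \delta=\frac{r_mT}{\pi\sqrt{2A}}.\tag{5}$$

*If $Tr_t\to\infty$, then $\theta_t\sim\sqrt{r_t}$ and*

$$z_t=i\sqrt{r_t}\,\Big[\frac{1+w_t}{1-w_t}+o(1)\Big].\tag{6}$$

The amplitude (5) does not depend on the map. The following result replaces A).

**Theorem 2.** *Suppose $r_{t_0}\to0$ and $r_{t_0}\ge cT^{-2/3}$. For every $C^1$ function $\chi$ with compact support,*

$$\sum_t\chi\Big(\frac{t-t_0}{L_{t_0}}\Big)\big[\gamma_t-2\operatorname{Re}z_t-K_t\operatorname{Im}z_t\big]\to0.\tag{7}$$

*For constant $r\to0$, the law of $x/\sqrt r$ tends to the standard Cauchy law, and $\lambda(r)=\sqrt r\,[K(0,\pi/\sqrt r)+o(1)]$.*

The terms of (7) have size $1/L_{t_0}$, so it gives the leading order of the exponent averaged over any fixed fraction of a laminar phase.

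To discuss B), let $\mathcal C(t,t')$ be the connected local correlation of $\bar O_t(x_t)$ and $O_{t'}(x_{t'})$. Let $\epsilon\,\mathcal R(t,t')$ be the mean change of $O_{t'}$ caused by the kick $X\to X+\epsilon$ at time $t$, with $\epsilon\neq0$ fixed. The frozen law corresponds to $S(X)=\ln(1+X^2)$.

**Theorem 3.** *Let $t\le t'$ lie on the same side of $0$, with $r_t,r_{t'}\to0$ and $Tr_t\to\infty$. Then*

$$\mathcal C=(1-|w_t|^2)\,\mathcal E+o(1),\qquad \mathcal R=\frac{(1-w_t)^2}{2i}\,\mathcal E+O(\epsilon)+o(1),$$

*and*

$$\mathcal R(t,t')=\frac{1-w_t}{1+w_t}\,\big\langle O_{t'}(x_{t'})\,S'(X_t)\big\rangle_t+O(\epsilon)+o(1).\tag{8}$$

By (4), memory is lost when $\sum r_j$, rather than $\sum\sqrt{r_j}$, becomes large. This is the origin of the time scale $T^{2/3}$. Since the longest Lyapunov time is $T_I\asymp r_m^{-1/2}$, we obtain the following criteria.

**Corollary.** *Let $r_m\to0$.*

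*(a) The law of $X$ tends to the frozen one at all phases with $r_t\to0$ if and only if $Tr_m\to\infty$, that is, $T\gg T_I^2$. The same condition is necessary and sufficient for the factor in (8) to tend to 1 at all these phases.*

*(b) Statement A), understood in the sense of (7), fails for every map satisfying (2) when $Tr_m$ is bounded. It holds for every such map when $T\gg T_I^3$.*

## III. A toy model

Take

$$G(y)=y+1-\sum_j\frac{p_j}{y-a_j},\qquad \kappa=\sum_jp_j.\tag{9}$$

These maps satisfy (2) and preserve $dy$, so Lemma 2 gives $h\equiv1$. For $U=\ln(1+y^2)$, invariance of $dy$ gives

$$\int_{-R}^RU\circ G\,dy=\int_{G(-R)}^{G(R)}U\,dy+O(R^{-1}\ln R).$$

As $U$ is even, $\int_{-R}^R(U\circ G-U)\,dy\to0$. Hence

$$P=\kappa,\qquad Q=0,\qquad K=\frac1\pi\int\ln G'\,dy,$$

and $K=2\sqrt\kappa$ when there is a single pole.

Here (7) holds without time averaging and without the restriction $r_t\ge cT^{-2/3}$. Indeed, $f_t$ sends the Cauchy law with parameter $z$ to the one with parameter $f_t(z)$ [15]. So $\mu_t$, being a limit of Cauchy laws, is exactly Cauchy. By Theorem 1 its parameter is $z_t+o(\omega_t)$.

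Up to $O(r_t)$, $\gamma_t$ is therefore the value at that point of the harmonic extension of $H=\ln\|g'\|=\ln G'+U-U\circ G$. This smooth function equals $2x+O(x^2)$ near $x=0$. The normal derivative of its extension there is $\pi^{-1}\mathrm{p.v.}\int H\,dx/x^2=K$. It follows that

$$\gamma_t=2\operatorname{Re}z_t+K\operatorname{Im}z_t+o(\omega_t).$$

For $t>0$ and $Tr_t\to\infty$ this reads

$$\gamma_t=\sqrt{r_t}\left[\frac{K(1-|w_t|^2)-4\operatorname{Im}w_t}{|1-w_t|^2}+o(1)\right],\qquad |w_t|=\frac{e^{-2\kappa\sum_{0\le j<t}r_j}}{\sqrt{1+e^{\pi\delta}}}+o(1).\tag{10}$$

Thus, for the maps (9), A) holds if and only if $T\gg T_I^2$.

For instance, at $r_m=0$ one has $|w_t|\simeq2^{-1/2}\exp(-4\pi^2\kappa At^3/3T^2)$. For $T^{1/2}\ll t\ll T^{2/3}$ the instantaneous Lyapunov time is much shorter than the time over which $r_t$ changes. Nevertheless $\operatorname{Im}z_t/\sqrt{r_t}$ oscillates between $3-2\sqrt2$ and $3+2\sqrt2$. If $K<4\sqrt2$, the local exponent is even negative during part of each oscillation.

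## IV. Derivation of the results

We write $f_t=M_t\circ D$, with $D(y)=G(y)-1$, and use the same letter for a map in either variable. Fix $Y$ large, so that $B=[-Y,Y]$ contains the poles and $|D(y)-y|\le1/4$ for $|y|>Y-2$.

A *passage* is a maximal piece of orbit outside $B$. Along it $y$ grows by at least $3/4$ per step, apart from one step through $\infty$.

Let $\varphi(z,y)=\arg(1+zy)$ modulo $\pi$, so that $(x-z)/(x-\bar z)=e^{2i\varphi}$. Then

$$\varphi(M_tz,M_ty)=\varphi(z,y)+\arg(1-\bar z).\tag{11}$$

Moving $z$ by a small hyperbolic distance $\eta$ composes $\varphi$ with a circle map that is $O(\eta)$-close to the identity in $C^2$.

### A. Regularity of the local measure

We use the length $\ell_t=\varphi(i\omega_t,y)/\omega_t$, for which $d\ell_t=dy/(1+\omega_t^2y^2)$. An ensemble evolving under (1) is *regular* if the logarithm of its initial density with respect to $\ell_t$ is Lipschitz, with a constant independent of $T$. A *cycle* is a time interval of length at most $L_t$ containing $t$. Since $|\omega_{t+1}-\omega_t|\le C/T$, the width $\omega$ varies by a bounded factor on a cycle.

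**Lemma 1.** *For large $T$, the measures $\mu_t$ exist and are regular, and regular ensembles remain regular. For such an ensemble, the mean number of passages meeting a cycle is bounded, and the sums over a cycle satisfy*

$$\sum\mathrm{Prob}(|y|\le R)\le CR,\qquad \sum\langle y^{-2};|y|>R\rangle\le \frac CR,\qquad \sum\langle|y|^{-1};|y|>Y\rangle\le C\ln T,\tag{12}$$

*with $R\geq Y$ in the second bound.*

*Proof.* Direct substitution gives

$$\operatorname{dist}\big(M_t(i\omega_t),i\omega_{t+1}\big)\le Ce_t,\qquad e_t=\omega_t^2+1/(T\omega_t).\tag{13}$$

So $M_t$ advances the angle $\omega_t\ell_t$ by $\omega_t+O(e_t)$, and its derivative is $1+O(e_t)$ in $C^1$. The reciprocal of the derivative of $D$ in the length $\ell_t$ is

$$\frac1{D'}+\frac{\omega_t^2}{1+\omega_t^2y^2}\,\frac{D^2-y^2}{D'}.$$

Both $1/D'$ and $(D^2-y^2)/D'$ are smooth on the circle. With $b=1/(1+y^2)$, (2) gives $1/D'\le1-cb$, and $(1/D')'=O(b^{3/2})$. The derivative $J_t$ of $f_t$, from $\ell_t$ to $\ell_{t+1}$, therefore obeys

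$$\ln J_t\ge cb-Ce_t,\qquad |\partial_\ell J_t^{-1}|\le C(b+e_t).\tag{14}$$

In a passage the angle grows by at least $\omega_t/2-Ce_t$ per step, and by at most $\pi$ in total. Hence, along any orbit and over any time interval,

$$\sum\omega_t\le C\Big(1+\sum b+\sum e_t\Big).$$

The constants so far do not depend on $A$.

Given $\eta>0$, choose $A$ so that $\omega_t\le\eta/2$. Then $e_t\le\eta\omega_t$, except at $O(T^{1/2})$ times per period, which contribute $O(1)$ to $\sum e_t$. As $\sum\omega_t$ over a period is of order $T$, we get $\sum e_t\le2\eta\sum\omega_t+C$ on every interval. For small $\eta$ it follows that

$$\sum\ln J_t\ge c\sum(b+e_t+\omega_t)-C.\tag{15}$$

The period map is thus a smooth expanding circle map. Such a map has a unique absolutely continuous invariant probability, which is ergodic and attracts smooth densities [16]. This defines $\mu_t$.

A transported density is a sum over inverse branches. By (14) and (15), the logarithmic derivative of the Jacobian of each branch is at most

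$$\sum_j|\partial_\ell J_j^{-1}|\prod_{i>j}J_i^{-1}\le C\sum_js_j\,e^{-c\sum_{i>j}s_i}\le C,\qquad s_j=b(y_j)+e_j.\tag{16}$$

The initial Lipschitz constant is multiplied by $\prod J_i^{-1}\le C$, a factor that vanishes at long times. This proves the regularity statements.

Regularity gives $\mathrm{Prob}(B)\le C\,\mathrm{Prob}([Y+1,Y+2])$. A passage visits $[Y+1,Y+2]$ at most twice. Its angle must then grow by at least $\pi/2$, at a rate at most $C\omega_t$. So the mean number of visits to $B$ in a cycle is bounded, and so is the mean number of passages. The bounds (12) follow from the spacing of the points of a passage, and from regularity inside $B$. ∎

### B. The Möbius orbits

The fixed point of $M_t$ is $z_t^*=r_t/2+i\sqrt{r_t-r_t^2/4}$. Where $T\omega_t^2\ge C_0$, with $C_0$ large, put

$$\hat z_t=z_t^*+c_t,\qquad c_t=\frac{z^*_{t+1}-z^*_t}{M_t'(z_t^*)-1}.$$

The numerator is $i(\omega_{t+1}-\omega_t)+O(\omega_t/T)$, and the denominator is $2i\omega_t+O(\omega_t^2)$. Second differences of $z^*_t$ are $O(T^{-2}\omega_t^{-1})$. Therefore $c_t=O(T^{-1}\omega_t^{-1})$, $\operatorname{Im}c_t=O(1/T)$, and

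$$M_t\hat z_t-\hat z_{t+1}=c_t-c_{t+1}+O(c_t^2)=O(T^{-2}\omega_t^{-2}).$$

This gives

$$\operatorname{dist}(M_t\hat z_t,\hat z_{t+1})\le CT^{-2}\omega_t^{-3},\qquad \arg(1-\overline{\hat z_t})=\omega_t+O(\omega_t^3+1/T).\tag{17}$$

We define $z_t^\pm$ as the orbit equal to $\hat z_t$ at $t=\pm\lfloor T/2\rfloor$. The $M_t$ are isometries, so the errors in (17) simply add. Using $\omega_t\ge c|t|/T$ we get

$$\operatorname{dist}(z_t^\pm,\hat z_t)\le C/(T\omega_t^2)\qquad(\pm t\ge0).\tag{18}$$

At the remaining $O(T^{1/2})$ times, (13) keeps $z_t^\pm$ at bounded distance from $i\omega_t$. This proves (6) and the estimate of $\theta_t$. It also proves (5) when $\delta\to\infty$.

Suppose instead that $\delta$ converges. Put $\alpha=\pi\sqrt{2A}/T$, $s=\sqrt\alpha\,t$ and $Z=z/\sqrt\alpha$. The recursion becomes a consistent difference scheme for

$$Z'=\delta+s^2+Z^2 .$$

By (18), every limit $Z^\pm$ approaches $i\sqrt{\delta+s^2}$ in hyperbolic distance as $s\to\pm\infty$. The flow is isometric, so this condition determines $Z^\pm$. Hence $Z^\pm=-u_\pm'/u_\pm$, where $u_\pm$ solves

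$$u''+(\delta+s^2)u=0$$

and is a single wave, with phase $-\int\sqrt{\delta+s^2}\,ds$, as $s\to\pm\infty$.

Write $u_-=c_1u_++c_2\bar u_+$. Then $|w_0|$ tends to a ratio of Wronskians, equal to $|c_2/c_1|$. The exact reflection coefficient of a parabolic barrier is $|c_2/c_1|^2=(1+e^{\pi\delta})^{-1}$ [17]. This proves (5).

### C. The phase of the laminar motion

Sections C to E prove the following statement, from which the theorems will follow.

**Proposition.** *Let a regular ensemble start at time $t$. Let $t'\ge t$ be on the same side of $0$, with $r_t,r_{t'}\to0$. For each $n\ge1$,*

$$\langle O_{t'}^n\rangle=\mathcal E(t,t')^n\,\langle O_t^n\rangle+o(1).\tag{19}$$

Put $W_t=O_te^{-2i\Theta_t}$, where $\Theta_{t+1}-\Theta_t=\theta_t$. By (11), $W_t$ is conserved by $M_t$, so only $D$ changes it.

Consider first the *inner zone* $\omega_t<T^{-4/11}$. We have

$$|W_t^n(Dy)-W_t^n(y)|\le C\min(1,\omega_t|Dy-y|).$$

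By Lemma 1, $\langle W_t^n\rangle$ changes by at most $C\omega_t\ln T$ per cycle. Its total change in this zone is $O(T^{-1/11}\ln T)$.

In the *outer zone*, where $1/T\le\omega_t^{11/4}$, the logarithm must be removed. Let $\hat\Theta_{t+1}-\hat\Theta_t=\arg(1-\overline{\hat z_t})$, and define

$$\phi_t(y)=\varphi(\hat z_t,y)-\hat\Theta_t+\kappa\omega_tU_t(y),\qquad U_t(y)=\int_0^y\frac{u\,du}{(1+u^2)(1+\omega_t^2u^2)^2}.$$

The function $U_t$ is even and $O(\ln(1/\omega_t))$. By (11) and (17), $\psi_t=e^{2in\phi_t}$ agrees with $W_t^n$ up to a constant phase and a uniform error $o(1)$. We study $m_t=\langle\psi_t\rangle$.

Writing $\omega=\omega_t$, the increment $\Delta_t=\phi_{t+1}\circ f_t-\phi_t$ is

$$\Delta_t=\big[\varphi(\hat z_t,Dy)-\varphi(\hat z_t,y)\big]+\kappa\omega\big[U_t(f_ty)-U_t(y)\big]+O(\omega^{5/2}).\tag{20}$$

Take $|y|>Y$, and let $\eta=e_t/\omega\le2\omega^{3/4}$. The first bracket equals

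$$-\frac{\kappa\omega}{y(1+\omega^2y^2)}+O\big(\omega y^{-2}+\omega\eta/|y|\big).$$

For the second, $\ell_t$ advances by $1+O(1/|y|+\eta)$, while

$$\partial_\ell U_t=\frac{y}{(1+y^2)(1+\omega^2y^2)},\qquad \partial_\ell^2U_t=O(b).$$

The leading terms cancel. Since $\eta/|y|\le y^{-2}+\eta^2$, we obtain

$$|\Delta_t|\le C\omega y^{-2}+C\omega^{5/2}\qquad(|y|>Y).\tag{21}$$

On a fixed interval $[-R,R]\supset B$ we claim that, for Lipschitz $F$,

$$\frac1{\omega}\int_{-R}^RF\,(e^{2in\Delta_t}-1)\,dy=2n\Big[-\pi\sum_jp_jF(a_j)+i\,\mathrm{p.v.}\!\int_{-R}^RF\xi\,dy\Big]+o(1)\|F\|_{\rm Lip}.\tag{22}$$

Indeed, by (20), $[\Delta_t-\varphi(\hat z_t,Dy)]/\omega$ tends to $\xi-D$ and is dominated by $C\ln(2+|Dy|)$. It remains to treat $\varphi(\hat z_t,Dy)$ near a pole. There we use the coordinate $x'=-1/D\simeq(y-a_j)/p_j$. The kernel

$$\frac1\omega\Big[\Big(\frac{x'-\hat z_t}{x'-\overline{\hat z_t}}\Big)^n-1\Big]$$

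is holomorphic in the upper half-plane, is bounded by $C/|x'|$, and tends to $-2in/x'$. Subtract the value of the test function at $x'=0$, and integrate the constant along an upper semicircle. The limit is $-2in\,\mathrm{p.v.}(1/x')$ plus a mass $-2\pi n$ at the origin. This is (22).

Now $m_{t+1}-m_t=\langle\psi_t(e^{2in\Delta_t}-1)\rangle$. Combining (21), (22) and Lemma 1, we find

$$\sum_{\rm cycle}|m_{t+1}-m_t|\le C\omega.\tag{23}$$

### D. Invariant densities at the threshold

**Lemma 2.** *Let $h$ be a $G$-invariant density on $\mathbb R$ with Lipschitz logarithm. Then*

$$h(y)=h^\pm(\zeta(y))+O(h(0)/|y|)\qquad(y\to\pm\infty).$$

*The functions $h^\pm$ have period 1 and a common mean, called the flux, and $h$ is comparable to its flux.*

*There are functions $h_{\beta,\sigma}$ with the following property. Any sequence $(h_k)_{k\le0}$ of such densities with unit flux, a common Lipschitz constant, and*

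$$h_{k+1}^-(\zeta)=h_k^+\big(\zeta+\sigma+\beta(k+\tfrac12)\big)\tag{24}$$

*has $h_0=h_{\beta,\sigma}$. The $h_{\beta,\sigma}$ are uniformly Lipschitz, uniformly bounded above and away from zero, and continuous in $(\beta,\sigma)$.*

*Proof.* For $|y|>Y$, the other preimages of $G(y)$ lie near the poles, where $1/G'=O(y^{-2})$. So

$$0\le G'(y)h(Gy)-h(y)\le Ch(0)y^{-2}.$$

Since $G'(y)-1$ and $\xi(y)$ are $O(y^{-2})$, iteration gives $h\le Ch(0)$ and the stated asymptotics. It also gives $h\ge ch(0)$ for $y>0$.

The sets $[-R,R]$ and $G^{-1}[-R,R]$ have equal measure. Letting $R\to\infty$ shows that $h^+$ and $h^-$ have equal means. As $\ln h^-$ is Lipschitz, $h\ge ch(0)$ everywhere.

Consider the backward Markov chain that goes from $y$ to a preimage $y'$ with probability $h(y')/[h(y)G'(y')]$. From any point it reaches $y\le Y$ in finitely many steps. From there it follows the leftmost branch forever with probability at least $c$. Hence it eventually does so almost surely, which means that

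$$h(y)=\sum h^-(\zeta^-)\prod_{m\ge1}G'(y_{-m})^{-1}.\tag{25}$$

The sum runs over the backward orbits of $y$ that escape to $-\infty$, and $\zeta^-=\lim_m[\zeta(y_{-m})+m]$.

Letting $y\to+\infty$ along a forward orbit gives $h^+=\mathcal Sh^-$. Here $\mathcal S$ is the analogous sum over complete orbits from $-\infty$ to $+\infty$. Both sums make sense for any bounded periodic $h^-$, by comparison with one invariant density; section E provides one independently.

Every complete orbit meets $B$. So each branch of $\mathcal S$ has derivative $\prod_{m\in\mathbb Z}G'(y_m)^{-1}\le\vartheta<1$. Its distortion is bounded as in (16). Thus $\mathcal S$ maps positive periodic functions with $\Lambda$-Lipschitz logarithm to ones with $(\vartheta\Lambda+C)$-Lipschitz logarithm.

For large $\Lambda$ the image of this cone has finite diameter in its Hilbert metric. By Birkhoff's theorem $\mathcal S$ is then a uniform contraction of that metric [18], while translations are isometries. Therefore (24) and the unit flux determine $h_0^-$ as an exponentially convergent limit. This limit exists for all $(\beta,\sigma)$ and is continuous in them. Formula (25) then defines $h_{\beta,\sigma}$ and gives its bounds. ∎

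### E. Averaging over many laminar phases

Take times $t_0$ with $\omega=\omega_{t_0}\to0$ and $\omega\ge cT^{-1/3}$. Suppose the ensemble started a diverging number of cycles earlier. Put $L=L_{t_0}$, $v=(t-t_0)/L$ and $\hat\Theta_{t_0}=0$.

Along a subsequence, $\beta_{t_0}\to\beta$ and $L\to\sigma$ modulo 1. For bounded $v$, Taylor's formula and (17) give

$$\beta_t=\beta+o(1),\qquad L_t=L+\beta v+o(1),\qquad \hat\Theta_t=\pi v+o(1).$$

Let $\rho_t(y)$ be the density of the ensemble. By Lemma 1, along a further subsequence the measures $\sum_t\delta_{v(t)}\otimes\rho_t(y)\,dy$ converge locally to $\nu(dv)\,h_v(y)\,dy$, with $\ln h_v$ uniformly Lipschitz. Since $f_t\to G$ and one step changes $v$ by $1/L$, the density $h_v$ is $G$-invariant for $\nu$-almost every $v$. We normalize it to unit flux.

*Matching of successive bursts.* Fix a large $R$. Call *entry* the last step of a passage with $Y<y\le R$, and *exit* the last step with $y\le-R$. Let an entry at $(t,y)$ be followed by an exit at $(t',y')$. Summing (21) gives

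$$\pi+\omega[\zeta(y')-\zeta(y)]-(\hat\Theta_{t'}-\hat\Theta_t)=O(\omega/R)+o(\omega).$$

By (17), $\hat\Theta_{t'}-\hat\Theta_t=(t'-t)\,\omega_{(t+t')/2}+O(\omega^2)$. Hence

$$t'-t=L+\beta(v+\tfrac12)+\zeta(y')-\zeta(y)+O(1/R)+o(1).\tag{26}$$

The left side is an integer. So the passage sends $(v,\zeta)$ to $(v+1,\zeta-\sigma-\beta(v+\frac12))$, with $\zeta$ taken modulo 1.

An exit without an entry requires a jump from within $O(1/R)$ of a pole. By Lemma 1, such jumps have mean number $O(1/R)$ per cycle. As $T\to\infty$ and then $R\to\infty$, the mean distributions of entries and exits tend to $\nu(dv)h_v^+(\zeta)d\zeta$ and $\nu(dv)h_v^-(\zeta)d\zeta$. It follows that $\nu$ has period 1 and that

$$h^-_{v+1}(\zeta)=h_v^+\big(\zeta+\sigma+\beta(v+\tfrac12)\big).$$

By Lemma 2, $h_v=h_{\beta,\sigma+\beta v}$ for $\nu$-almost every $v$.

*Identification of $\nu$.* From entry to exit a passage lasts $L(1+o(1))$, and by (21) it carries the value $\psi=e^{-2\pi inv}+o(1)$, with $v$ its entry time. The mean time spent otherwise is $O(R+L/R)$ per cycle. By (23), $m_t=m_{t_0}+o(1)$ for bounded $v$. Average $m_t$ over many cycles, and let $T$, $R$ and the number of cycles tend to infinity in turn. This yields

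$$m_{t_0}\to\int_{[0,1)}e^{-2\pi inv}\,\nu(dv).\tag{27}$$

The same argument with $n=0$ shows that $\nu$ has mass 1 per period.

*Change over $N$ cycles.* Let $\mathcal A=iQ-P$. Apply (22) with $F=\psi_t\rho_t$, and control $|y|>R$ by (21) and (12). We get

$$\frac{m_{t_0+\lfloor NL\rfloor}-m_{t_0}}{\omega}=2\pi n\int_{[0,N)}e^{-2\pi inv}\mathcal A(\beta,\sigma+\beta v)\,\nu(dv)+O(1).$$

The last term accounts for the end points and is uniform in $N$. Define

$$\varepsilon_N(\beta)=\frac1N+\sup_{\sigma,\ 0\le v\le1}\frac1N\Big|\sum_{k=0}^{N-1}\mathcal A(\beta,\sigma+\beta(v+k))-\int_0^N\mathcal A(\beta,\sigma+\beta u)\,du\Big|.$$

This function is bounded and continuous. It tends to zero as $N\to\infty$ when $\beta=0$, and also when $\beta$ is irrational, by equidistribution. Using (27) and the periodicity of $\nu$,

$$m_{t_0+\lfloor NL\rfloor}-m_{t_0}=2n\,m_{t_0}\sum_{\rm block}r_t\mathcal A_t+N\omega\big[O(\varepsilon_N(\beta_{t_0}))+o(1)\big].\tag{28}$$

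Every sequence has a subsequence on which (28) holds, so it holds uniformly for fixed $N$.

*Proof of the Proposition.* Assume first that $\sum_{j=t}^{t'}r_j$ is bounded. The inner zone contributes $o(1)$. By (23), the outer times with $\omega_j<\eta T^{-1/3}$ contribute $O(\eta^3)+o(1)$. A slowly diverging number of initial cycles, and a final incomplete block, contribute $o(1)$. The same bounds hold for the contributions of these times to $\sum r_j\mathcal A_j$.

Divide the remaining times into blocks and iterate (28). This gives (19), with an additional error at most $C\sum r_j\varepsilon_N(\beta_j)$. Along a subsequence, one of two cases occurs.

i) $T^{2/3}r_j\to\infty$ throughout the interval. Then $\beta_j\to0$ uniformly.

ii) $T^{2/3}r_j$ is bounded throughout the interval. With $j=sT^{2/3}$, it tends to $\varrho(s)=\varrho_0+2\pi^2As^2$. Then $\beta_j\to-\pi^2\varrho'/2\varrho^2$, which is irrational for almost every $s$.

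In both cases the error vanishes as $T\to\infty$ and then $N\to\infty$; in case ii) this is dominated convergence. Finally let $\eta\to0$.

If $\sum r_j$ diverges, apply the result to a final stretch with $\sum r_j\simeq\Sigma$. Since $P\ge c$, both sides of (19) are at most $e^{-c\Sigma}+o(1)$ in modulus, and $\Sigma$ is arbitrary. ∎

### F. The local quantities

*Proof of Theorem 1.* Any time $t\le0$ with $r_t\to0$ is preceded by stretches on which $r_j\to0$ and $\sum r_j$ is as large as we wish. So (19) gives $\langle(O_t^-)^n\rangle_t\to0$ for all $n\geq1$. Thus $O_t^-$ is asymptotically uniform on the unit circle, which corresponds to the Cauchy law with parameter $z_t^-$.

At $t=0$ this implies $\langle(O_0^+)^n\rangle_0=w_0^n+o(1)$. Then (19) gives $\langle(O_t^+)^n\rangle_t=w_t^n+o(1)$ for $t\geq0$. These are the moments of the Cauchy law with parameter $z_t$. The other statements were proved in section B. ∎

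*Proof of Theorem 2.* Use the limit of section E, and pass to a subsequence on which $w_{t_0}$ converges to some $w_*$. Put $w=w_*e^{2\pi iv}$ and $Z(v)=i(1+w)/(1-w)$. By Theorem 1 and (27), $\nu(dv)=\operatorname{Im}Z(v)\,dv$. Changing the metric gives

$$\ln\|f_t'\|=\ln J_t+V_{t+1}\circ f_t-V_t,\qquad V_t=\ln\frac{x^2+\omega_t^2}{1+x^2}.$$

Here

$$\ln J_t=\ln G'+\ln\frac{1+\omega_t^2y^2}{1+\omega_t^2D^2}+O(\omega^2).$$

The middle term tends to zero in $L^1[-R,R]$ and is $O(\omega^2)$ outside $B$. By (12),

$$\sum\chi\,\langle\ln J_t\rangle_t\to\pi\int\chi(v)\,K(\beta,\sigma+\beta v)\operatorname{Im}Z(v)\,dv.$$

Sum the remaining terms by parts, after subtracting $\ln\omega^2$ from $V_t$. We have $0\le V_t-\ln\omega_t^2\le\ln(1+X^2)$. The first bound in (12) makes this uniformly integrable after time averaging. The Cauchy mean of $\ln(1+X^2)$ is $\ln|Z+i|^2$, so the limit is

$$-\int\chi'(v)\ln|Z(v)+i|^2\,dv=2\pi\int\chi(v)\operatorname{Re}Z(v)\,dv.$$

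The two limits together give (7).

For constant $r$, all the arguments apply with $1/T$ replaced by $0$. Then $z^\pm=z^*$, $\beta=0$, there is no inner zone, and $w=0$. ∎

*Proof of Theorem 3.* Multiplying $\mu_t$ by a smooth positive function of $O_t$, and normalizing, gives a regular ensemble. By linearity, (19) yields

$$\langle F(O_t)\,O_{t'}\rangle_t=\mathcal E\,\langle F(O_t)\,O_t\rangle_t+o(1)$$

for smooth $F$. The choice $F=\bar O_t$ gives $\mathcal C$. Next, $S'(X)=(\bar O_t-O_t)/2i+o(1)$ uniformly, so

$$\langle O_{t'}S'(X_t)\rangle_t=\frac{1-w_t^2}{2i}\,\mathcal E+o(1).$$

The kicked ensemble is also regular. It is asymptotically Cauchy, with $Z=z_t/\omega_t$ replaced by $Z+\epsilon$. The derivative of $(Z-i)/(Z+i)$ is $(1-w_t)^2/2i+o(1)$. Applying (19) gives $\mathcal R$, and hence (8). ∎

*Proof of the Corollary.* If $Tr_m\to\infty$, then $w_t\to0$ by (5), and (6) applies at all phases considered. If $Tr_m$ is bounded along a subsequence, then $|w_t|$ stays away from zero at $t\simeq sT^{2/3}$, for each $s>0$. This proves (a).

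For the failure in (b), choose $s$ so that the limit $\beta=-1/(2As^3)$ is irrational. By Theorem 2, A) would require

$$2\operatorname{Re}Z(v)+K(\beta,\sigma+\beta v)\operatorname{Im}Z(v)=K(0,\sigma+\beta v)$$

for all $v$. Averaging over integer translates of $v$ makes $2\operatorname{Re}Z+\bar K\operatorname{Im}Z$ constant, where $\bar K$ is the mean of $K(\beta,\cdot)$. This is impossible, because $Z(v)$ describes a circle of positive radius.

Finally, $T\gg T_I^3$ means $T^{2/3}r_m\to\infty$. Then $w_t\to0$ and $\beta_t\to0$, and (7) reduces to A). ∎

## V. Conclusions

Near the threshold of type-I intermittency, the local statistics of a driven system are governed by one complex amplitude $w_t$. The closest approach to the threshold synchronizes the laminar phases, by the universal amount (5), and the bursts erase this synchronization at a rate proportional to $r_t$. The adiabatic description of [1] corresponds to $w_t=0$. It requires $T\gg T_I^2$, and when this fails the corrections are given by (7), (8) and (10).

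The proofs concern circle maps satisfying (2), and we make no claim for the Lorenz equations simulated in [1]. For general maps, formula (7) is established where $r_t\gtrsim T^{-2/3}$. In the range $T_I^2\ll T\lesssim T_I^3$ the local measure is adiabatic, but the prefactor $K(\beta_t,L_t)$ need not equal its frozen value. We have settled A) in that range only for the maps (9).

## References

[1] A. Crisanti, M. Falcioni, G. Lacorata, R. Purini and A. Vulpiani, *Characterization of a periodically driven chaotic dynamical system*, arXiv preprint (May 1996).

[2] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[3] J. E. Hirsch, B. A. Huberman and D. J. Scalapino, Phys. Rev. A **25**, 519 (1982).

[4] N. Dobbs and M. Stenlund, arXiv:1504.01926.

[5] J. Leppänen and M. Stenlund, arXiv:1510.02748.

[6] A. J. Majda and X. Wang, Commun. Math. Sci. **8**, 145 (2010).

[7] S. Galatolo and V. Lucarini, arXiv:2603.19509.

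[8] A. J. Homburg and T. Young, Discrete Contin. Dyn. Syst. **17**, 21 (2007).

[9] H. L. D. de S. Cavalcante and J. R. Rios Leite, arXiv:nlin/0405047.

[10] P. Lavaurs, thesis, Université Paris-Sud (1989).

[11] M. Astorg and F. Bianchi, arXiv:2603.27686; K. Huneycutt, S. Sandberg-Clark and L. Vivas, arXiv:2601.16311.

[12] P. Gandhi, E. Knobloch and C. Beaume, arXiv:1509.03582.

[13] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008).

[14] C. González-Tokman and A. Quas, arXiv:1806.08873; C. González-Tokman and R. Oldfield, arXiv:2505.09948.

[15] G. Letac, Proc. Amer. Math. Soc. **67**, 277 (1977).

[16] K. Krzyżewski and W. Szlenk, Studia Math. **33**, 83 (1969).

[17] E. C. Kemble, Phys. Rev. **48**, 549 (1935); L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §50.

[18] C. Liverani, Ann. of Math. **142**, 239 (1995).
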